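\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\OR}{\mathcal O}
\newcommand{\CR}{\mathcal C}
\newcommand{\ER}{\mathcal E}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Moser--Trudinger functional on Alexandrov surfaces]{Critical points of the Moser--Trudinger functional on Alexandrov surfaces: compactness and a sharp existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\Sigma,g)$ be a closed Alexandrov surface with curvature bounded below, and let $2\pi\theta(x)$ be its total angle at $x$. We study positive critical points of $\int_\Sigma(e^{u^2}-1)f\,dv_g$ constrained to $\|u\|^2_{H^1(\Sigma,g)}=\beta$. We prove that blow-up can occur only at the energies $4\pi\sum_{x\in A}\theta(x)$, with $A$ finite. Outside this closed countable set, we determine exactly those $\beta$ for which a positive critical point exists for every weight $f$. The criterion is new already for one conical point. It shows that the existence theorem of De Marchis--Malchiodi--Martinazzi--Thizy does not extend to all energies on singular surfaces. We also show that compactness can fail on a whole interval of energies if the curvature is bounded above instead of below. The main tool is a Harnack type inequality derived from Bochner's formula.
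\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $(\Sigma,g)$ be a closed connected surface and $f$ a positive function. The Moser--Trudinger functional is
\[
F(u)=\int_\Sigma(e^{u^2}-1)f\,dv_g,\qquad u\in\ER_\beta:=\Big\{u:\ \|u\|^2:=\int_\Sigma(|\nabla_gu|^2+u^2)\,dv_g=\beta\Big\}.
\]
We write $\CR_\beta(f)$ for the set of its positive critical points. They are the $u\in\ER_\beta$ which solve, for some $\la>0$,
\begin{equation}\label{eq}
-\Delta_gu+u=\la fue^{u^2},\qquad u>0.
\end{equation}
For a smooth metric, $F$ is unbounded on $\ER_\beta$ when $\beta>4\pi$. After the blow-up analysis of Druet \cite{Dr} and Druet--Thizy \cite{DT}, the smooth case was settled as follows.

\begin{theoremA}[De Marchis--Malchiodi--Martinazzi--Thizy \cite{DMMT}]
If $g$ and $f$ are smooth, then $\CR_\beta(f)$ is compact and nonempty for every $\beta>0$.
\end{theoremA}

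Chen and Li \cite{CL1} asked whether quantization, compactness and existence persist on singular surfaces. They treated finitely many conical points, with a conformal factor equal to $|x|^{2\theta-2}$ times a positive $C^1$ function near a point of angle $2\pi\theta$. We call such metrics \emph{conical}. Angles below $2\pi$ are treated in \cite{CL1} and all angles in \cite{CL2}. Put
\[
\theta(A):=\sum_{x\in A}\theta(x),\qquad \OR:=\{4\pi\theta(A):\ A\subset\Sigma\text{ finite and nonempty}\},
\]
where $\theta(x)=1$ at regular points.

\begin{theoremA}[Chen--Li \cite{CL1,CL2}]\label{thB}
Let $g$ be conical and $f$ smooth. If $u_n\in\CR_{\beta_n}(f)$, $\beta_n\to\beta>0$ and $\max u_n\to\infty$, then $\beta\in\OR$ and $\beta_n>\beta$ for large $n$.
\end{theoremA}

For orientable surfaces, the Leray--Schauder degree is also computed in \cite{CL2}. Two questions remain.

The first is whether the theory survives on surfaces whose singularities are not isolated, for example on the boundary of an arbitrary convex body. There the conical points may be dense and the conformal factor may be unbounded in every open set. The proofs in \cite{DMMT,CL1,CL2} freeze $C^1$ coefficients and compare with radial solutions, so they do not apply.

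The second is for which energies existence holds. The degree does not decide this. On a sphere with one conical point of angle $\pi$, for instance, it vanishes for all $\beta>6\pi$.

We answer both questions, for $\beta\notin\OR$, on every closed surface with curvature bounded below.

\subsection{Setting on Alexandrov surfaces}
Let $g_0$ be a smooth metric on $\Sigma$. We call $g=e^{2(w_1+w_2)}g_0$ \emph{admissible} if $w_2$ is H\"older continuous, $w_1\in L^1$ satisfies $-\Delta_{g_0}w_1\ge-C$ in distributions, and
\[
\theta(x):=1-\tfrac1{2\pi}(-\Delta_{g_0}w_1)(\{x\})>0\quad\text{for all }x\in\Sigma.
\]
A point is \emph{conical} if $\theta(x)<1$ and \emph{regular} otherwise.

Every closed Alexandrov surface with curvature at least $k_0$ is admissible. Indeed, it is isometric to some $(\Sigma,g=e^{2w}g_0)$ whose curvature measure $K_{g_0}dv_{g_0}-\Delta_{g_0}w$ is at least $k_0\,dv_g$ and has all atoms smaller than $2\pi$; see \cite{Ri,Tr2}. Jensen's inequality gives $e^{2w}\in L^q$ for some $q>1$, so the potential of $k_0\,dv_g$ is H\"older continuous and can be taken as $w_2$. The conical metrics of \cite{CL1} are admissible too.

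For an admissible metric, $\|\cdot\|$ is an equivalent norm on $H^1(\Sigma,g_0)$. Since $\sum_x(1-\theta(x))<\infty$, the function $\theta$ attains a positive minimum, and $\theta(x_n)\to1$ along every sequence of distinct points. It follows that $\OR$ is closed and countable. It need not be discrete.

\subsection{Main results}
Our first result is the quantization.

\begin{theorem}\label{th1}
Let $g$ be admissible and let $f$ be positive and H\"older continuous. If $u_n\in\CR_{\beta_n}(f)$, $\beta_n\to\beta<\infty$ and $\max u_n\to\infty$, then $u_n\rightharpoonup0$ in $H^1$ and $\beta\in\OR$. Consequently $\bigcup_{\beta\in I}\CR_\beta(f)$ is compact in $C^0\cap H^1$ for every compact $I\subset(0,\infty)\setminus\OR$.
\end{theorem}

The second is a necessary and sufficient condition for existence. It does not depend on the topology of $\Sigma$.

\begin{theorem}\label{th2}
Let $g$ be admissible, let $p$ be a minimum point of $\theta$, and let $\beta\in(0,\infty)\setminus\OR$. The following are equivalent.
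\begin{enumerate}
\item $\CR_\beta(f)\ne\emptyset$ for every positive H\"older continuous $f$.
\item $\CR_\beta(f)\ne\emptyset$ for every positive smooth $f$.
\item There is a finite, possibly empty, set $A\subset\Sigma\setminus\{p\}$ with
\begin{equation}\label{gap}
\theta(A)<\frac\beta{4\pi}<\theta(A)+\theta(p).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let $g,p$ be as above, and put $\mathcal D=\sum_{x\ne p}(1-\theta(x))$.
\begin{enumerate}
\item If there are no conical points, as on any $C^1$ convex surface, then $\CR_\beta(f)\neq\emptyset$ for all $f$ and all $\beta\notin4\pi\mathbb N$.
\item If $\mathcal D<1-\theta(p)$, then for every integer $k\ge0$ and every $\beta$ with $k+\theta(p)<\beta/4\pi<k+1-\mathcal D$ there is a positive smooth $f$ with $\CR_\beta(f)=\emptyset$.
\item If $g$ is also conical and $f$ is smooth, then $\CR_\beta(f)\ne\emptyset$ whenever $\theta(A)<\beta/4\pi\le\theta(A)+\theta(p)$ for some finite $A\not\ni p$, even if $\beta\in\OR$.
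\end{enumerate}
\end{corollary}

For example, take a conical surface of any genus with a single conical point, of angle $2\pi\theta<2\pi$. Existence holds for all smooth $f$ when $\beta/4\pi\in(k,k+\theta]$, and fails for some smooth $f$ when $\beta/4\pi\in(k+\theta,k+1)$. Apart from Corollary \ref{cor}(3), we make no existence claim at the levels of $\OR$.

Finally, the direction of the curvature bound is essential.

\begin{theorem}\label{th3}
There is a metric $g=e^{2w}g_0$ on $S^2$ with the following properties. The factor $e^{2w}$ is continuous, and it is smooth and positive outside two points. The curvature is integrable and bounded above, and all total angles equal $2\pi$. The set $\CR_\beta(1)$ is unbounded in $C^0$ for every $\beta$ in a nonempty open interval.
\end{theorem}

Let us explain the strategy. The new ingredient is the inequality
\begin{equation}\label{supinf}
u(x)\inf_{B}u\le\ln\frac1{\la\,v_g(B)}+C\ln u(x),
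\end{equation}
which holds for solutions of bounded energy on coordinate discs $B$ centred at $x$, when $u(x)$ is large and $\inf_Bu\ge1$. It is an analogue of the sup+inf inequality of Brezis--Li--Shafrir \cite{BLS}. As in Li--Shafrir \cite{LS}, we use it to exclude energy in the necks, and it also excludes a nonzero weak limit. It comes from the fact that $\Delta_ge^{-au}$ is almost subharmonic when $a$ is close to the local maximum of $u$. For the Liouville equation on smooth surfaces of nonnegative curvature, the subharmonicity of the corresponding $P$-function is known; see Ciraolo--Farina--Polvara \cite{CFP} and \cite{CFG}. What makes it usable for \eqref{eq} is the logarithmic convexity of the nonlinearity.

For existence we use barycenters, following Bahri--Coron \cite{BC}, Djadli--Malchiodi \cite{DM} and Carlotto--Malchiodi \cite{CM}. Condition \eqref{gap} and the cycle in Section \ref{sec6} were found by Carlotto \cite{Ca} for the singular Liouville equation with finitely many conical points. He also proved non-existence for that equation when one angle is close to $0$. Here the angles are arbitrary and fixed, and we obtain non-existence by concentrating $f$ at $p$.

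In Theorem \ref{th3} the solutions blow up with a nonzero weak limit. For perturbed nonlinearities on a disc, this phenomenon was found by Mancini--Thizy \cite{MT}.

\medskip\noindent{\bf Notations.} $B_r(x)$ is a Euclidean disc and $B_r=B_r(0)$. The operators $\Delta$ and $\nabla$ without subscript are Euclidean. Constants $c,C>0$ do not depend on $n$. We pass to subsequences without comment and often omit the index $n$.

\section{Preliminaries}
Except in the appendix, $g$ is admissible.

\subsection{Local form of the metric}
Fix any $p\in\Sigma$. A \emph{chart at $p$} is an isothermal coordinate of $g_0$ centred at $p$, dilated so that $B_2$ is a small neighbourhood of $p$. Let $\omega$ be the restriction to $B_2$ of the nonnegative measure $-\Delta_{g_0}w_1+C\,dv_{g_0}$. The difference between $w_1$ and the logarithmic potential of $\omega$ has bounded Laplacian. Hence, in $\bar B_1$,
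\[
dv_g=\kappa h\,dx,\qquad h(x)=\exp\Big(\frac1\pi\int\ln\frac1{|x-y|}\,d\omega(y)\Big),
\]
with $\ln\kappa$ H\"older continuous. We have $\omega(\{0\})=2\pi(1-\theta(p))$, so $h\ge c|x|^{2\theta(p)-2}$. Write $\omega(\R^2)=2\pi(1-\vartheta)$. By shrinking the chart, we make $\vartheta$ positive and as close to $\theta(p)$ as we wish. Define
\[
V(z,r):=r^2\exp\Big(\frac1\pi\int\ln\frac1{\max\{r,|z-y|\}}\,d\omega(y)\Big).
\]
Then $V(z',r)\le C_RV(z,r)$ for $|z-z'|\le Rr$, and for almost every $r$
\begin{equation}\label{dV}
r\partial_r\ln V(z,r)=2-\omega(B_r(z))/\pi\in[2\vartheta,2].
\end{equation}

\begin{lemma}\label{weight}
Let $q>1$ with $q(1-\vartheta)<1$. The function $\hat h(y)=r^2h(z+ry)/V(z,r)$ satisfies $\hat h\ge1/C_R$ in $B_R$ and $\|\hat h\|_{L^q(B_R)}\le C_R$, uniformly in $z$ and $r$.
\end{lemma}
\begin{proof}
If $\hat\omega$ is the rescaled measure, then
\begin{equation}\label{hath}
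\ln\hat h(y)=\frac1\pi\int\ln\frac{\max\{1,|y'|\}}{|y-y'|}\,d\hat\omega(y').
\end{equation}
For $y\in B_R$ the kernel lies between $-C_R$ and $C_R+\ln_+(1/|y-y'|)$. This gives the lower bound. The upper bound follows from Jensen's inequality, since $|y-y'|^{-2q(1-\vartheta)}$ is locally integrable.
\end{proof}

\begin{lemma}\label{MT}
Let $\limsup\|u_n\|^2\le\beta$. Up to a subsequence, there is a finite set $\mathcal S$ with $4\pi\theta(\mathcal S)\le\beta$ such that, near each point outside $\mathcal S$, the function $h(1+|u_n|)e^{u_n^2}$ is bounded in $L^s$ for some $s>1$.
\end{lemma}
\begin{proof}
Let $u_n\rightharpoonup u_0$, $z_n=u_n-u_0$ and $|\nabla_g z_n|^2dv_g\rightharpoonup\xi$. Put $\mathcal S=\{x:\xi(\{x\})\ge4\pi\theta(x)\}$. At a point outside $\mathcal S$ choose a chart with $\xi(\bar B_1)<4\pi\vartheta$. Moser's inequality \cite{Mo}, applied to $z_n$ times a cut-off, bounds $e^{z_n^2}$ in $L^t(B_{1/2})$ for some $t>1/\vartheta$. Now $u_n^2\le(1+\ep)z_n^2+C_\ep u_0^2$, and all powers of $e^{u_0^2}$ are integrable. So $(1+|u_n|)e^{u_n^2}$ is bounded in $L^{t'}(B_{1/2})$ for some $t'>1/\vartheta$. We conclude by Lemma \ref{weight} and H\"older's inequality.
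\end{proof}

\subsection{The truncated equation}
For $T\in[2,\infty]$ let
\[
N_T(t)=te^{t^2}\quad(0\le t\le T),\qquad N_T(t)=Te^{T^2+(2T+1/T)(t-T)}\quad(t\ge T).
\]
Then $\ln N_T$ is $C^1$ and convex on $[1,\infty)$, $N_T(t)\ge t$, and
\begin{equation}\label{NT}
e^{-(t-T)_+^2}\,te^{t^2}\le N_T(t)\le te^{t^2}.
\end{equation}
We consider $H^1$ solutions of
\begin{equation}\label{eqT}
-\Delta_gu+u=\la fN_T(u),\qquad u>0.
\end{equation}
By Lemma \ref{weight} they belong to $W^{2,q}$ for some $q>1$, and so are continuous. Put
\[
\sigma=\la fN_T(u)\,dv_g,\qquad \nu=u\sigma.
\]
Testing \eqref{eqT} with $u$, with $1$ and with $\chi^2/u$, where $\chi$ is Lipschitz, we get
\begin{equation}\label{basic}
\nu(\Sigma)=\|u\|^2,\qquad\sigma(\Sigma)=\int_\Sigma u\,dv_g,\qquad\la\int_\Sigma f\chi^2\,dv_g\le\|\chi\|^2.
\end{equation}

\section{A Harnack type inequality}
In this section $q\in(1,2)$, $\alpha\in(0,1)$ and $C_0\ge1$ are fixed, and $h$ is any function on $B_1$ such that
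\[
\ln h\text{ is superharmonic},\qquad h\ge1/C_0,\qquad\|h\|_{L^q(B_1)}\le C_0.
\]

\begin{lemma}\label{bochner}
Let $u\in W^{2,q}(B_1)$ solve $-\Delta u=hS$ with $S\in L^\infty$. For $a>0$ put
\[
v=e^{-au},\qquad P=h^{-1}\Delta v=av\,(ah^{-1}|\nabla u|^2+S),\qquad W=av^2S.
\]
Then $\int P\,\Delta\psi\,dx\ge\int W\Delta(\psi/v)\,dx$ for every $0\le\psi\in C_c^{1,1}(B_1)$.
\end{lemma}
\begin{proof}
Suppose first that $h$ and $u$ are smooth. The metric $\tilde g=h|dx|^2$ has nonnegative curvature, $P=\Delta_{\tilde g}v$, and $W=vP-|\nabla v|^2_{\tilde g}$. Bochner's formula in dimension two gives
\[
\Delta_{\tilde g}|\nabla v|_{\tilde g}^2\ge P^2+2\langle\nabla v,\nabla P\rangle_{\tilde g}=\Delta_{\tilde g}(vP)-v\Delta_{\tilde g}P.
\]
Thus $v\Delta P\ge\Delta W$, and we integrate against $\psi/v$.

In general, work on a smaller disc containing $\supp\psi$. Let $\ln h_i$ be radial mollifications of $\ln h$. They are superharmonic and $1/C_0\le h_i\le h$. Let $S_i$ be smooth and uniformly bounded with $S_i\to S$ a.e. Solve $-\Delta u_i=h_iS_i$ with the boundary values of $u$. Then $u_i\to u$ in $W^{2,q}$, hence in $C^0\cap H^1$. So $P_i\to P$ and $\Delta(\psi/v_i)\to\Delta(\psi/v)$ in $L^1$, while $W_i\to W$ boundedly a.e. The inequality passes to the limit.
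\end{proof}

\begin{proposition}\label{harnack}
Let $0<\la\le C_0$, $0\le\kappa\le C_0$ and $\|\ln\phi\|_{C^{0,\alpha}(B_1)}\le C_0$. Let $u\in W^{2,q}(B_1)$ be positive and satisfy
\[
-\Delta u=h\,(\la\phi N_T(u)-\kappa u),\qquad\int_{B_1}(|\nabla u|^2+|\Delta u|)\,dx\le C_0.
\]
Put $m=\inf u$. There is $C=C(C_0,q,\alpha)$ such that, if $\min\{u(0),T\}\ge C$, then for some $\ga\in[u(0),\sup u+1]$
\begin{equation}\label{H}
\min\{\ga,T\}\,\big(m+(\ga-T)_+\big)\le\ln\frac1\la+C\ln\ga.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: an almost maximum point.} Fix $K\ge5$ with $K\min\{\alpha,2-2/q\}\ge5$. Start from $z_0=0$. If some point within distance $2u(z_i)^{-K}$ of $z_i$ has $u>u(z_i)+1/u(z_i)$, call it $z_{i+1}$. Then $u(z_i)^2\ge u(0)^2+2i$, so all the $z_i$ lie in $B_{1/4}$ when $u(0)$ is large. Since $u$ is bounded, the process stops at a point $z$. Put
\[
\ga=u(z)+1/u(z),\qquad\rho=\ga^{-K}.
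\]
Then $u\le\ga$ in $B_{2\rho}(z)$, where we work from now on. There $|\Delta u|\le Ce^{2\ga^2}h$. By the $W^{2,q}$ estimate for $u(z+\rho\,\cdot)$, there is $s=\rho e^{-C\ga^2}$ such that $u\ge\ga-3/\ga$ in $B_s(z)$.

\emph{Step 2: the choice of $a$.} Let $\tilde N=N_T$ on $[1,\infty)$ and $\tilde N(t)=e^{3t-2}$ on $[0,1]$. Then $\ln\tilde N$ is $C^1$, increasing and convex, and $|\tilde N-N_T|\le e$. With $\tau=\min\{\ga,T\}$ put
\[
a=\tfrac12(\ln\tilde N)'(\ga)=\tau+\frac1{2\tau},\qquad W_0(t)=a\la\phi(z)\tilde N(t)e^{-2at},
\]
and
\begin{equation}\label{P0}
P_0:=e^{a\ga}W_0(\ga)=a\la\phi(z)\,\tau e^{-1/2}e^{a(\ga-T)_+}.
\end{equation}
On $[0,\ga]$ we have
\begin{equation}\label{W0}
W_0\text{ is convex},\qquad-2aW_0\le W_0'\le0,\qquad e^{at}W_0(t)\le P_0.
\end{equation}
The last bound holds at $t=0$ and $t=\ga$, and in between by convexity.

We use the notation of Lemma \ref{bochner} with $S=\la\phi N_T(u)-\kappa u$. Put $E=\ga^{-5}P_0+\ga^2e^{-am}$. Since $|\phi-\phi(z)|\le C\ga^{-5}$, we have
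\begin{equation}\label{err}
|W-W_0(u)|\le CEv.
\end{equation}
Also $P\ge W/v$. Together with Step 1 and \eqref{W0}, this gives
\begin{equation}\label{Plow}
P\ge cP_0-CE\ \text{ in }B_s(z),\qquad P\ge-C_1\ga^2e^{-am}\ \text{ in }B_{2\rho}(z).
\end{equation}

\emph{Step 3: a mean value inequality.} Let $\psi\ge0$ be the radial $C^{1,1}$ function supported in $\bar B_\rho(z)$ with
$\Delta\psi=|B_\rho|^{-1}1_{B_\rho(z)}-|B_s|^{-1}1_{B_s(z)}$.
It satisfies $\|\psi\|_\infty+\|\nabla\psi\|_2^2\le C\ln(\rho/s)\le C\ga^2$. Hence
\[
v\Delta(\psi/v)=\Delta\psi+2a\nabla\psi\cdot\nabla u+\psi\,(a^2|\nabla u|^2+a\Delta u)
\]
has $L^1$ norm at most $C\ga^4$. By \eqref{err}, replacing $W$ by $W_0(u)$ in Lemma \ref{bochner} costs at most $C\ga^4E$. By \eqref{W0}, $\Delta W_0(u)\ge W_0'(u)\Delta u\ge W_0'(u)\kappa hu$. Therefore
\[
\int W_0(u)\Delta(\psi/v)\,dx=\int\frac\psi v\,\Delta W_0(u)\,dx\ge-C\ga^4P_0\int_{B_\rho(z)}h\,dx\ge-\frac{CP_0}\ga.
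\]
Lemma \ref{bochner} and \eqref{Plow} now yield
\begin{equation}\label{mean}
cP_0\le\fint_{B_\rho(z)}P\,dx+\frac{CP_0}\ga+C\ga^6e^{-am}.
\end{equation}

\emph{Step 4: conclusion.} Let $\chi\in C_c^\infty(B_{2\rho}(z))$ be a standard cut-off, equal to $1$ on $B_\rho(z)$. Using \eqref{Plow}, $h\ge1/C_0$, $hP=\Delta v$ and $v\le e^{-am}$, we get
\[
\int_{B_\rho(z)}P\,dx\le C_0\int\chi h\,(P+C_1\ga^2e^{-am})\,dx\le C_0\int v\Delta\chi\,dx+C\ga^2e^{-am}\le C\ga^2e^{-am}.
\]
For large $\ga$, \eqref{mean} thus gives $P_0\le\ga^Ce^{-am}$. By \eqref{P0} and $a\ge\tau$, this implies \eqref{H}.
\end{proof}

When $T=\infty$ and $m\ge1$, the function $\ga m-C\ln\ga$ is increasing for large $\ga$, and \eqref{supinf} follows by rescaling. We shall use the following consequence, which is immediate from $\min\{\ga,T\}\ge\ga-2$.

\begin{corollary}\label{har2}
In Proposition \ref{harnack}, assume that $\sup u\le T+1$ and $m\ge m_0>0$. If $u(0)\ge C(C_0,q,\alpha,m_0)$, then $\la\le\exp(-\frac78u(0)m)$.
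\end{corollary}

\section{Concentration phenomena}\label{sec4}
Let $u_n$ solve \eqref{eqT} with data $\la_n,f_n,T_n$, and suppose that
\begin{equation}\label{stand}
\|u_n\|\le C,\qquad(\max u_n-T_n)_+\to0.
\end{equation}
By \eqref{NT}, $N_{T_n}(u_n)=(1+o(1))u_ne^{u_n^2}$ uniformly. We work in a chart at a point $p$, and assume that $u_n$ is locally bounded in $B_1\setminus\{0\}$. We allow two types of weights, each with a length scale $\ell=\ell_n$.

\smallskip
\noindent{\bf Type I.} $\ln f_n$ is bounded in $C^{0,\alpha}(B_1)$, and $\ell\equiv1/16$.

\noindent{\bf Type II.} $f_n=c_0(\ep_n^2+|x|^2)^{-2}$ in $B_1$ with $\ep_n\to0$, and $\ell(x)=\frac18(\ep_n^2+|x|^2)^{1/2}$.
\smallskip

Type II is needed only for non-existence. Put $\Lambda=\la_nf_n\kappa$, so that $\sigma=\Lambda hN_{T_n}(u)\,dx$. We decrease $\alpha$ when necessary. For $x\in\bar B_{1/4}$,
\begin{equation}\label{Lam}
[\ln\Lambda]_{C^{0,\alpha}(B_{2\ell(x)}(x))}\le C\ell(x)^{-\alpha},\qquad\Lambda(x)V(x,\ell(x))\le C.
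\end{equation}
The second bound is \eqref{basic} with a cut-off at scale $\ell(x)$.

The difference between $u_n$ and the logarithmic potential of $\sigma|_{B_1}$ is bounded in $L^1(B_1)$. Its Laplacian $\kappa hu_n$ is bounded in $L^q$ for some $q>1$. Hence, for $x,z\in B_{1/2}$,
\begin{equation}\label{pot}
u(x)-u(z)=\frac1{2\pi}\int_{B_1}\ln\frac{|z-y|}{|x-y|}\,d\sigma(y)+O(|x-z|^\alpha).
\end{equation}

\subsection{Oscillation estimate}
The following lemma takes the place of a gradient estimate.

\begin{lemma}\label{osc}
For every $K$ there are $M,C,c>0$ with the following property. Let $x\in B_{1/8}$, $0<r\le\ell(x)$ and $t:=u(x)\ge M$. Assume that $\Lambda(x)V(x,r)u^2e^{u^2}\le K$ in $B_{r/2}(x)$. Then
\[
r\le e^{-ct},\qquad I:=\int_{B_1}\ln\Big(1+\frac r{|x-y|}\Big)d\sigma(y)\le\frac Ct,
\]
and $u\ge t-CL/t$ in $B_{Lr}(x)\cap B_{1/2}$ for every $L\ge1$.
\end{lemma}
\begin{proof}
By the assumption and \eqref{Lam}, the density of $\sigma$ in $B_{r/2}(x)$ is at most $Ch/V(x,r)$. Lemma \ref{weight} and $\sigma(B_1)\le C$ give $I\le C$. By \eqref{pot}, for $\rho\ge r$,
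\[
u\ge t-C-C\ln(\rho/r)\quad\text{in }B_\rho(x)\cap B_{1/2}.
\]
Since $u$ is bounded on $\partial B_{1/4}$, we get $r\le e^{-ct}$ when $M$ is large. After decreasing $c$, we also get $u\ge t/2$ in $B_\rho(x)$ for $\rho=re^{ct/2}$.

It follows that $\sigma(B_\rho(x))\le2\nu(\Sigma)/t$, and that the density bound in $B_{r/2}(x)$ improves by a factor $C/t$. Outside $B_\rho(x)$ the integrand of $I$ is at most $e^{-ct/2}$. So $I\le C/t$. The last assertion follows from \eqref{pot} and $\ln(1+Ls)\le L\ln(1+s)$.
\end{proof}

\subsection{Selection of bubbles}
We use the standard selection process, as in \cite{Dr,CL1}.

\begin{proposition}\label{select}
There are $J\ge0$ sequences of points $x_j\to0$ and radii $\mu_j\to0$, with $\ga_j:=u(x_j)\to\infty$ and $\Lambda(x_j)V(x_j,\mu_j)\ga_j^2e^{\ga_j^2}=1$, such that the following hold.
\begin{enumerate}
\item $\mu_j=o(\ell(x_j))$, and $\mu_i+\mu_j=o(|x_i-x_j|)$ for $i\ne j$.
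\item Either $|x_j|=O(\mu_j)$ and we put $\theta_j=\theta(p)$, or $|x_j|/\mu_j\to\infty$ and we put $\theta_j=1$. Both $\nu(B_{R\mu_j}(x_j))$ and $\ga_j\sigma(B_{R\mu_j}(x_j))$ tend to $4\pi\theta_j$ as $n\to\infty$ and then $R\to\infty$.
\item With $d(x)=\min\{\ell(x),|x-x_1|,\dots,|x-x_J|\}$, we have
\[
Q(x):=\Lambda(x)V(x,d(x))u(x)^2e^{u(x)^2}\le C\quad\text{in }\bar B_{1/4}.
\]
\end{enumerate}
By \emph{(1)}, the case $|x_j|=O(\mu_j)$ occurs for at most one $j$.
\end{proposition}
\begin{proof}
Suppose that a possibly empty family satisfies (1) and (2), that $u\le\ga_j+C/\ga_j$ on each $B_{R\mu_j}(x_j)$ for large $n$, and that (3) fails. Let $x_*$ maximize $Q$, so that $Q(x_*)\to\infty$. By \eqref{Lam}, $\ga=u(x_*)\to\infty$, and hence $x_*\to0$.

Define $\mu$ by $\Lambda(x_*)V(x_*,\mu)\ga^2e^{\ga^2}=1$. By \eqref{dV}, $\mu=o(d(x_*))$. Moreover $|x_*-x_j|/\mu_j\to\infty$, because $Q$ is bounded on $B_{R\mu_j}(x_j)$. So (1) is preserved.

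On $B_{d(x_*)/2}(x_*)$ the maximality gives $u^2e^{u^2}\le C\ga^2e^{\ga^2}$, and so $u\le\ga+C/\ga$. Lemma \ref{osc} with $r=\mu$ shows that $\mu\le e^{-c\ga}$ and that $\eta_n(y)=\ga(u(x_*+\mu y)-\ga)$ is locally bounded. It solves
\[
-\Delta\eta_n=\hat h_n\,(e^{2\eta_n}+o(1))
\]
locally, where $\hat h_n$ is as in Lemma \ref{weight}. Here we used $\ga^2V(x_*,\mu)\to0$ for the linear term.

Since $\omega(B_r\setminus\{0\})\to0$ as $r\to0$, only the atom at $0$ can survive in the local limit of the rescaled measures. For $y\in B_R$, the kernel in \eqref{hath} is $O(R/|y'|)$ at infinity. Thus $\hat h_n\to c|y-y_0|^{2\theta(p)-2}$ if $-x_*/\mu\to y_0$, and $\hat h_n\to1$ if $|x_*|/\mu\to\infty$. The convergence holds in $L^q_{\rm loc}$ for some $q>1$, by Lemma \ref{weight}. So $\eta_n$ converges locally uniformly to a solution of
\[
-\Delta\eta=c|y-y_0|^{2\theta_*-2}e^{2\eta}\quad\text{in }\R^2,
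\]
with $\theta_*=\theta(p)$ or $\theta_*=1$ respectively. The right side is integrable, because $\nu(\Sigma)\le C$. For $0<\theta_*\le1$, every such solution has $\int-\Delta\eta=4\pi\theta_*$, by the classification in \cite{ChL,PT}. This proves (2) for the new bubble.

Each step adds mass at least $4\pi\theta(p)$ on a disjoint disc, so the process stops.
\end{proof}

Fix $M\ge15$ so large that $u_n<M$ in $B_{1/2}\setminus B_{1/32}$. By (3), after enlarging $M$, Lemma \ref{osc} applies with $r=d(x)$ at every $x\in B_{1/4}$ with $u(x)\ge M$ and $d(x)>0$. We may also assume that it gives $u\ge u(x)-1$ in $B_{2d(x)}(x)$.

\subsection{No energy in the necks}
\begin{proposition}\label{neck}
Let $\mathcal N_{R}=\{x\in B_{1/4}:u(x)\ge M,\ d(x)<\ell(x)\}\setminus\bigcup_jB_{R\mu_j}(x_j)$. Then
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\nu(\mathcal N_R)=0.
\]
\end{proposition}
\begin{proof}
Let $x\in\mathcal N_R$, $t=u(x)$ and $r=d(x)=|x-x_j|$. Write $\ga=\ga_j$ and $\mu=\mu_j$. Since $\ell$ is $\frac18$-Lipschitz, $r\le2\ell(x_j)$. We claim that for large $R$ and $n$
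\begin{equation}\label{claim}
\Lambda(x_j)V(x_j,r)t^2e^{t^2}\le C(r/\mu)^{-\theta_j}+\ga^2e^{-\ga}.
\end{equation}

\emph{Case 1: $t\ge\frac34\ga$.} Fix $R_0$ with $\ga\sigma(B_{R_0\mu}(x_j))\ge\frac72\pi\theta_j$ for large $n$, and let $R\ge2R_0$. Use \eqref{pot} with $z=x_j$. The kernel is at most $\ln(2R_0\mu/r)\le0$ on $B_{R_0\mu}(x_j)$, and at most $\ln(1+r/|x-y|)$ elsewhere. By Lemma \ref{osc},
\[
\ga-t\ge\frac{7\theta_j}{4\ga}\ln\frac r\mu-\frac C\ga.
\]
Hence $t\le\ga+C/\ga$. Since $\ga+t\ge\frac74\ga$, we also get $\ga^2-t^2\ge3\theta_j\ln(r/\mu)-C$. On the other hand, \eqref{dV} gives
\[
V(x_j,r)\le C(r/\mu)^{2\theta_j}V(x_j,\mu).
\]
Indeed, if $\theta_j<1$, then $B_s(x_j)$ contains the atom at $0$ for $s\ge C\mu$. These bounds and the definition of $\mu$ give \eqref{claim}.

\emph{Case 2: $M\le t\le\frac34\ga$.} Apply Corollary \ref{har2} to $u(x_j+r\,\cdot)$. The weight is $\hat h$, the parameter is $\Lambda(x_j)V(x_j,r)$, and $m\ge t-1$. The hypotheses hold by Lemma \ref{weight}, \eqref{basic} and \eqref{Lam}. We obtain
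\[
\Lambda(x_j)V(x_j,r)t^2e^{t^2}\le\ga^2\exp\big(-\tfrac78\ga(t-1)+\tfrac34\ga t\big)=\ga^2e^{-\ga(t-7)/8}\le\ga^2e^{-\ga}.
\]

This proves \eqref{claim}. The density of $\nu$ at $x$ is at most $Ch(x)/V(x_j,r)$ times the left side of \eqref{claim}. By Lemma \ref{weight}, $h/V(x_j,|\cdot-x_j|)$ has bounded integral on each dyadic annulus around $x_j$. By \eqref{dV} and \eqref{Lam}, $(\ell(x_j)/\mu)^{2\vartheta}\le C\ga^2e^{\ga^2}$, so at most $C\ga^2$ annuli occur. Summing, we get
\[
\nu(\mathcal N_R)\le C\sum_j\big(R^{-\theta_j}+\ga_j^4e^{-\ga_j}\big).\qedhere
\]
\end{proof}

\section{Quantization}
\begin{lemma}\label{typeI}
In the setting of Section \ref{sec4}, suppose that the weights are of Type I and that
\begin{equation}\label{low}
\nu_n(\{u_n\le M'\})\to0\quad\text{for every }M'.
\end{equation}
Then $\nu_n(B_{1/4})\to4\pi\sum_j\theta_j$. If $J=0$, then $u_n$ is bounded in $B_{1/4}$.
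\end{lemma}
\begin{proof}
If $J=0$, then $\Lambda N_{T_n}(u_n)$ is bounded in $B_{1/4}$ by Proposition \ref{select}(3). So $u_n$ is bounded there by elliptic estimates, and \eqref{low} applies. If $J\ge1$, then $d<\ell$ on $B_{1/32}$, which contains $\{u\ge M\}\cap B_{1/4}$. We conclude by Propositions \ref{select} and \ref{neck} and by \eqref{low}.
\end{proof}

\begin{theorem}\label{quant}
Let $f$ be positive and H\"older continuous. Let $u_n$ solve \eqref{eqT} with data $\la_n,f,T_n$ and satisfy \eqref{stand}. If $\|u_n\|^2\to\beta$ and $\max u_n\to\infty$, then $u_n\rightharpoonup0$ and $\beta\in\OR$.
\end{theorem}
\begin{proof}
By \eqref{basic}, $\la_n$ is bounded. Suppose that $u_n\rightharpoonup u_0\ne0$. For every $M'$,
\[
\int_\Sigma u_n\,dv_g=\sigma_n(\Sigma)\le C_{M'}\la_n+C/M',
\]
so $\la_n\ge c$. Let $z_n$ solve $-\Delta_gz_n+z_n=\la_nf\min\{u_n,1\}$. Then $u_n\ge z_n$, and $z_n$ converges uniformly to a limit which is positive by the strong maximum principle. Thus $\min u_n\ge m_0>0$. Now apply Corollary \ref{har2} on a coordinate disc of fixed radius centred at a maximum point of $u_n$. It gives $\la_n\to0$, a contradiction.

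Hence $u_n\rightharpoonup0$, and \eqref{low} holds. By Lemma \ref{MT} and elliptic estimates, $u_n$ is locally bounded outside a finite set. Lemma \ref{typeI}, applied at each point of this set, shows that $\beta/4\pi$ is the sum of all the $\theta_j$ and that there is at least one bubble. Each conical point $x$ contributes $\theta(x)$ at most once, and all the other terms equal $1$. So $\beta\in\OR$.
\end{proof}

\section{Existence}\label{sec6}
In this section $f$ is positive and H\"older continuous, $\beta\notin\OR$, $b=\beta/4\pi$, and $p$ is a minimum point of $\theta$.

\begin{theorem}\label{exist}
If \eqref{gap} holds for some finite $A\not\ni p$, then $\CR_\beta(f)\ne\emptyset$.
\end{theorem}

If $A=\emptyset$, then $b<\min\theta$. By Lemma \ref{MT}, $F$ is then weakly continuous on the ball $\|u\|^2\le\beta$, and a nonnegative maximizer belongs to $\CR_\beta(f)$. So we assume that $b>\theta(p)$.

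\subsection{Barycenters}
Let $\mathcal P$ be the space of probability measures on $\Sigma$, with the Kantorovich distance of $g_0$. Put
\[
X=\{\xi\in\mathcal P:\ \supp\xi\text{ is finite and }\theta(\supp\xi)<b\}.
\]
This set is compact, because $\theta$ is lower semicontinuous and $\beta\notin\OR$.

Choose $A\not\ni p$ satisfying \eqref{gap} with as few conical points as possible. Say that it consists of conical points $p_1,\dots,p_l$ and of $k$ regular points. Replacing $p_i$ by a regular point must violate \eqref{gap}. Since $\beta\notin\OR$, this means that
\begin{equation}\label{minimal}
\theta(A)-\theta(p_i)+1>b,\qquad1\le i\le l.
\end{equation}
Put $p_0=p$ and $D=3k+l-1$. Let $Z$ be the compact space of pairs $z=(t,\xi)$ of the following form: $t=(t_0,\dots,t_l)$ has nonnegative entries, at least one of which vanishes; $\xi\ge0$ is a measure supported on at most $k$ points; and $\sum t_i+\xi(\Sigma)=1$. Put
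\[
\iota(z)=\sum_it_i\delta_{p_i}+\xi.
\]
Since $\theta(p_0)$ is minimal,
\begin{equation}\label{cost}
k+\sum_{t_i>0}\theta(p_i)\le\theta(A),
\end{equation}
and so $\iota$ maps $Z$ into $X$.

\begin{lemma}\label{top}
There are a neighbourhood $\mathcal U$ of $X$ in $\mathcal P$ and a continuous map $\Pi:\mathcal U\to S^D$ such that $\Pi\circ\iota$ is not null-homotopic.
\end{lemma}
\begin{proof}
Fix a small $\ep>0$. Around the points $x\in A$ take open discs $D_x$ with disjoint closures, not containing $p$, such that $\theta>1-\ep$ on $D_x\setminus\{x\}$. The set
\[
U=\{\xi\in X:\ \xi(D_x)>0\text{ for all }x\in A\}
\]
is open in $X$. By \eqref{gap}, a measure in $U$ has exactly one atom in each $D_x$ and no other atoms. By \eqref{minimal}, its atom in $D_{p_i}$ is $p_i$. Conversely, every such probability measure lies in $U$. So $U$ is the product of an open simplex and $k$ discs, and is homeomorphic to $\R^D$.

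Collapsing $X\setminus U$ to a point gives a map $\Pi:X\to S^D$. By Tietze's theorem it extends to a neighbourhood of $X$.

Let $\Sigma_k$ be the set of probability measures supported on at most $k$ points. For $k\ge1$ it has a fundamental class in $H_{3k-1}(\Sigma_k;\mathbb Z_2)$, which restricts to the local generator at each point of the manifold $\Sigma_k\setminus\Sigma_{k-1}$; see \cite{BC,DM} and \cite[Section 2]{Ca}. The space $Z$ is the join $S^{l-1}*\Sigma_k$, where $S^{-1}=\Sigma_0=\emptyset$. It therefore has such a class in $\tilde H_D(Z;\mathbb Z_2)$.

If $\iota(t,\xi)\in U$, then $\xi$ has one atom in each of the $k$ discs around the regular points of $A$. This determines $\xi$ and $t$. Thus $\iota^{-1}(U)\to U$ is a homeomorphism, and $\Pi\circ\iota$ has degree one modulo $2$.
\end{proof}

\subsection{Test functions}
Put $F_T(u)=2\int_\Sigma f\int_0^{u_+}N_T(t)\,dt\,dv_g$, so that $F_T(u)\le F_\infty(u)=F(u_+)$. When $u_+\ne0$ put
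\[
\Psi(u)=\frac{(e^{u_+^2}-1)f\,dv_g}{F_\infty(u)}\in\mathcal P.
\]
The map $\Psi$ is continuous. If $u_n\in\ER_\beta$ and $F_\infty(u_n)\to\infty$, then Lemma \ref{MT} shows that every limit of $\Psi(u_n)$ lies in $X$. Hence there is $L>0$ such that
\begin{equation}\label{L}
u\in\ER_\beta,\quad F_\infty(u)\ge L\quad\Longrightarrow\quad\Psi(u)\in\mathcal U.
\end{equation}

\begin{lemma}\label{test}
There is a continuous family $(u_z)_{z\in Z}$ in $\ER_\beta$, positive and bounded in $L^\infty$, such that $F(u_z)\ge L+1$ and $z\mapsto\Pi(\Psi(u_z))$ is not null-homotopic.
\end{lemma}
\begin{proof}
Let $d_0$ be the distance of $g_0$. For large $s$ put
\[
K_i=\max\{d_0(\cdot,p_i),e^{-s/\theta(p_i)}\}^{-\theta(p_i)},\qquad K^x=\max\{d_0(\cdot,x),e^{-s}\}^{-1},
\]
and, for $z=(t,\xi)$,
\[
\varphi_z=\ln\Big(2+\sum_it_iK_i+\int K^x\,d\xi(x)\Big),\qquad u_z=\sqrt\beta\,\frac{\varphi_z}{\|\varphi_z\|}.
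\]
This family is continuous in $H^1$, since $x\mapsto K^x$ is. Pointwise, $|\nabla\varphi_z|$ is at most the largest logarithmic gradient of the terms present in the sum. The Dirichlet integrals of $\ln K_i$ and $\ln K^x$ are $2\pi\theta(p_i)s+O(1)$ and $2\pi s+O(1)$. Also $c\le\int\varphi_z^2\,dv_g\le C$. So \eqref{cost} gives
\[
c\le\|\varphi_z\|^2\le2\pi\theta(A)s+C.
\]
Some term in the sum has weight at least $1/(k+l)$. Near its centre, $\varphi_z\ge s-C$ on a disc of $g$-area at least $ce^{-2s}$. On this disc $u_z^2\ge2sb/\theta(A)-C$. Since $b>\theta(A)$, we get $F(u_z)\to\infty$ uniformly in $z$ as $s\to\infty$.

At distance at least $\ep$ from $\supp\iota(z)$ we have $u_z\le C_\ep$. So the distance from $\Psi(u_z)$ to the set of probability measures on $\supp\iota(z)$ tends to $0$ uniformly. That set is convex, contains $\iota(z)$ and lies in $X$. For large $s$, the segment from $\Psi(u_z)$ to $\iota(z)$ therefore stays in $\mathcal U$, and Lemma \ref{top} applies.
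\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Let $\mathcal H$ be the set of continuous maps from the cone over $Z$ into $\ER_\beta$ which extend $z\mapsto u_z$. Put
\[
c_T=\sup_{H\in\mathcal H}\min F_T\circ H.
\]
By \eqref{L} and Lemma \ref{test}, $c_T\le L$. The normalized segments from $u_z$ to the constant $1$ show that $c_T>0$. For large $T$ we have $F_T(u_z)=F(u_z)\ge L+1$.

For $T<\infty$ the functional $F_T$ is $C^1$ and weakly continuous, and its gradient is compact, because $N_T$ has simple exponential growth. Along a Palais--Smale sequence on $\ER_\beta$ at a positive level, the multipliers $F_T'(u_n)u_n/\beta$ have a positive limit. Such a sequence therefore has a strongly convergent subsequence. By the minimax principle, for large $T$ there is a critical point $u_T\in\ER_\beta$ with $F_T(u_T)=c_T$. By the maximum principle it is a positive solution of \eqref{eqT}, for some $\la_T>0$.

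If $\Gamma_T:=\max u_T\le T$ for some $T$, then $u_T\in\CR_\beta(f)$. Suppose instead that $\Gamma_T>T$ for all large $T$. Since $tN_T(t)\le C(1+t^2)\int_0^tN_T$ uniformly in $T$, we have
\[
\beta=\la_T\int_\Sigma fu_TN_T(u_T)\,dv_g\le CL\la_T\Gamma_T^2.
\]
Apply Proposition \ref{harnack} on a coordinate disc of fixed radius centred at a maximum point of $u_T$. It gives $T(\Gamma_T-T)\le C\ln\Gamma_T$. Hence $\Gamma_T-T\to0$ as $T\to\infty$. Theorem \ref{quant} then gives $\beta\in\OR$, a contradiction.\qed

\section{Non-existence}
\begin{theorem}\label{nonexist}
Let $\beta\notin\OR$ and let $p\in\Sigma$ be any point. If $\CR_\beta(f)\ne\emptyset$ for every positive smooth $f$, then \eqref{gap} holds for some finite $A\not\ni p$.
\end{theorem}
\begin{proof}
\emph{Step 1: the weights.} In a chart at $p$, take a cut-off $\chi$ equal to $1$ near $0$. Let $\ep=\ep_n\to0$ and
\[
f_n=\chi\,(\ep^2+|x|^2)^{-2}+1-\chi.
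\]
Take $u_n\in\CR_\beta(f_n)$. By \eqref{basic} with a logarithmic cut-off, $\la_n\int_{B_\ep}f_n\,dv_g\to0$. By \eqref{dV} and Lemma \ref{weight}, for $R\ge1$,
\begin{equation}\label{tail}
\int_{B_1\setminus B_{R\ep}}\frac{h\,dx}{(\ep^2+|x|^2)^2}\le\frac C{R^2}\int_{B_\ep}\frac{h\,dx}{(\ep^2+|x|^2)^2}.
\end{equation}
Hence $\la_n\int_\Sigma f_n\,dv_g\to0$, and \eqref{low} holds.

By Lemma \ref{MT}, $u_n$ is locally bounded outside a finite set containing $p$. At the points of this set other than $p$ we use Lemma \ref{typeI}. At $p$, after dilating the chart and renaming $\ep$, the weights are of Type II, and we use Propositions \ref{select} and \ref{neck}. We obtain
\begin{equation}\label{split}
\beta=4\pi\sum\theta_j+\lim_{n\to\infty}\nu(\Omega),\qquad\Omega:=\{x\in B_{1/4}:u(x)\ge M,\ d(x)=\ell(x)\},
\end{equation}
where the sum is over all the bubbles on $\Sigma$.

\emph{Step 2: localization of the remaining energy.} Put
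\[
m=\inf_{B_\ep}u,\qquad Q_n=\Lambda(0)V(0,\ep)m^2e^{m^2}\le C\nu(B_\ep)\le C.
\]
For $x\in\Omega$ we have $B_\ep\subset B_{16\ell(x)}(x)$, so Lemma \ref{osc} gives
\begin{equation}\label{upper}
u(x)\le m+C/u(x).
\end{equation}
Thus $u^2e^{u^2}\le Cm^2e^{m^2}$ in $\Omega$. By \eqref{tail},
\begin{equation}\label{tail2}
\nu(\Omega)\le CQ_n,\qquad\nu(\Omega\setminus B_{R\ep})\le CR^{-2}.
\end{equation}
If $Q_n\to0$, then \eqref{split} gives $\beta\in\OR\cup\{0\}$, which is excluded. So $Q_n$ has a positive limit. Since $\Lambda(0)V(0,\ep)\to0$, it follows that $m\to\infty$.

Choose $x'\in B_\ep$ with $d(x')\ge c\ep$. Lemma \ref{osc} at $x'$ gives
\begin{equation}\label{lower}
\ep\le Ce^{-cm},\qquad u\ge m-C_R/m\ \text{ in }B_{R\ep}.
\end{equation}
So the density of $\nu$ in $B_{R\ep}$ is at least $c_R\ep^{-2}$.

We claim that $|x_j|/\ep\to\infty$ for every bubble at $p$. Otherwise $|x_j|=O(\ep)$ for some $j$, and $B_{\ep/8}(x_j)\subset\{u\ge M,\ d<\ell\}$. For fixed $R'$, the discs $B_{R'\mu_i}(x_i)$ that meet this disc have radii $o(\ep)$, because $\mu_i=o(\ell(x_i))$. Hence $\liminf\nu(\mathcal N_{R'})\ge c$ with $c$ independent of $R'$. This contradicts Proposition \ref{neck}.

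In particular $\mu_j=o(|x_j|)$ and $\theta_j=1$ for all the bubbles at $p$. So the sum in \eqref{split} equals $\theta(A)$ for some finite $A\not\ni p$.

\emph{Step 3: a Pohozaev identity.} By the claim and \eqref{lower}, $B_{R\ep}\subset\Omega$ for each $R$ and large $n$. By \eqref{upper} and \eqref{lower}, and as in Proposition \ref{select}, $m(u(\ep\,\cdot)-m)$ converges locally uniformly to a function $\eta\le C$ with
\[
-\Delta\eta=\varrho:=c\,|y|^{2\theta(p)-2}(1+|y|^2)^{-2}e^{2\eta}\quad\text{in }\R^2,\qquad c>0.
\]
By \eqref{tail2}, $\nu(\Omega)\to\mathcal M:=\int\varrho>0$.

At infinity $\varrho=O(|y|^{-4})$. The difference between $\eta$ and the logarithmic potential of $\varrho$ is harmonic and at most $C\ln(2+|y|)$, so it is constant. Hence $\nabla\eta=-\frac{\mathcal M}{2\pi}\frac y{|y|^2}+o(|y|^{-1})$ at infinity, and $|y||\nabla\eta|\to0$ at the origin. Multiplying the equation by $y\cdot\nabla\eta$ and integrating, we find
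\[
\frac{\mathcal M^2}{4\pi}=\int_{\R^2}\Big(\theta(p)-\frac{2|y|^2}{1+|y|^2}\Big)\varrho\,dy<\theta(p)\mathcal M.
\]
So $0<\mathcal M<4\pi\theta(p)$, and \eqref{split} gives \eqref{gap}.
\end{proof}

\section{Complete proofs}
\begin{proof}[Proof of Theorem \ref{th1}]
The first assertion is Theorem \ref{quant} with $T_n=\infty$. So the solutions with energy in $I$ are uniformly bounded. Their multipliers are bounded by \eqref{basic}. They are therefore bounded in $W^{2,q}$ and precompact in $C^0\cap H^1$. A limit has energy in $I$, so it is nonzero and its multiplier is positive. It is positive by the maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Clearly (1) implies (2). Theorem \ref{nonexist} shows that (2) implies (3), and Theorem \ref{exist} shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) is immediate from Theorem \ref{th2}.

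For (2), every finite $A\not\ni p$ satisfies $|A|-\mathcal D\le\theta(A)\le|A|$. So both $\OR/4\pi$ and all the intervals in \eqref{gap} lie in $\bigcup_{j\ge0}[j-\mathcal D,j+\theta(p)]$. This union does not contain $\beta/4\pi$.

For (3), take $\beta_n\uparrow\beta$ with $\beta_n\notin\OR$. Theorem \ref{th2} gives $u_n\in\CR_{\beta_n}(f)$. By Theorem \ref{thB} these functions are uniformly bounded, so a subsequence converges to an element of $\CR_\beta(f)$.
\end{proof}

\appendix
\section{Failure of compactness under an upper curvature bound}
We prove Theorem \ref{th3}. View $S^2$ minus two poles as $\R\times S^1$. Put $\Xi(t)=2+\sin\ln\ln|t|$. Fix smooth even functions $H_0$ and $\zeta\ge0$ with $H_0=-2|t|$ and $\zeta=\Xi\sqrt{|t|}$ for $|t|\ge10$. For a small fixed $\ep>0$ put
\[
g=e^{H(t)}(dt^2+d\varphi^2),\qquad H=H_0-2\ep\zeta.
\]
As $t\to-\infty$,
\begin{equation}\label{Hasy}
H'=2+(\ep\Xi+o(1))|t|^{-1/2},\quad H''=\big(\tfrac\ep2\Xi+o(1)\big)|t|^{-3/2},\quad tH'-H=(\ep\Xi+o(1))|t|^{1/2}.
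\end{equation}
The curvature $-\frac12H''e^{-H}$ is negative near the poles and integrable, and the angles at the poles are $2\pi$. The conformal factor relative to the round metric tends to $0$ there.

Let $c_\la=\sqrt{\ln(1/\la)}$ range over $[\ep,2\ep]$. Let $u=u_{\ga,\la}$ solve
\[
-u''=e^H(\la ue^{u^2}-u),\qquad u(-\infty)=\ga,\quad u'(-\infty)=0.
\]
Since $e^H\le Ce^{-2|t|}$, this problem is locally well posed. If $u>0$ on $(-\infty,0]$ and $u'(0)=0$, then the even extension of $u$ solves \eqref{eq} with $f=1$. Its energy is
\[
\mathcal B(u)=4\pi\int_{-\infty}^0(u'^2+e^Hu^2)\,dt.
\]

First consider $U=u_{c,\la}$ with $0<c\le3\ep$. As long as $0<U\le3\ep$, the function $z=U-c_\la$ solves $z''=-e^Hb(t)z$ with $0<b\le C\ep^2$. For small $\ep$ it follows that $z$ stays between $\frac12z(-\infty)$ and $z(-\infty)$ on $(-\infty,0]$. Therefore
\begin{equation}\label{sign}
U>0\text{ on }(-\infty,0],\qquad\operatorname{sign}U'(0)=\operatorname{sign}(c_\la-c).
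\end{equation}

\begin{lemma}\label{ode}
Let $\ga\to\infty$, $\la\to\la_0$ and $\ep\,\Xi(\ga^2/2)/\sqrt2\to c_*$. Then $u_{\ga,\la}$ is eventually defined and positive on $(-\infty,0]$. It converges to $U=u_{c_*,\la_0}$ in $C^1_{\rm loc}((-\infty,0])$, and $\mathcal B(u_{\ga,\la})\to8\pi+\mathcal B(U)$.
\end{lemma}
\begin{proof}
Define $t_0<0$ by $\la\ga^2e^{\ga^2+H(t_0)}=1$, so that $t_0=-\ga^2/2+O(\ga)$. The function $u$ is concave and decreasing while $u\ge1$. By the integral form of the equation, $\ga(u(t_0+t)-\ga)\to-\ln(1+e^{2t}/4)$ in $C^1_{\rm loc}$. So $\ga u'(t_0+R)\le-7/4$ for some fixed $R$. Hence $u$ reaches $\frac34\ga$ at a time $t_1\le-\ga^2/3$.

Put $y=\frac\la2e^{H+u^2}$. On $[t_0+R,t_1]$ we have $(\ln y)'=H'+2uu'\le-\frac12$. Thus, for $t\le t_1$,
\[
y\le C\ga^{-2}e^{-|t-t_0|/2},\qquad|u'|\le C/\ga,\qquad\ga-u\le C(1+|t-t_0|)/\ga.
\]
In particular $t_1-t_0\ge c\ga^2$. The equation gives
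\[
-u''=2uy-e^Hu,\qquad(\tfrac12u'^2+y)'=H'y+e^Huu'.
\]
We integrate both identities over $(-\infty,t_1]$. The terms containing $e^Hu$, as well as $y(t_1)$, are $O(e^{-\ga})$, and $H''=O(\ga^{-3})$ on this interval. With $s=-u'(t_1)\ge7/(4\ga)$ and $Y=\int_{-\infty}^{t_1}y$, we get
\[
s=2\ga Y+O(\ga^{-3}),\qquad\tfrac12s^2=H'(t_0)Y+O(\ga^{-5}).
\]
Hence $s=H'(t_0)/\ga+O(\ga^{-3})$. The tangent line of $u$ at $t_1$ is
\[
\mathcal L(t)=\ga+\int_{-\infty}^{t_1}(t-t')u''(t')\,dt'=\ga-s(t-t_0)+O(1/\ga).
\]
Since $\ga^2=-H(t_0)+O(\ln\ga)$, \eqref{Hasy} gives
\[
\mathcal L(0)=\frac{t_0H'(t_0)-H(t_0)}\ga+o(1)\to c_*.
\]

On $[t_1,0]$ we have $s|t|\le\frac34\ga$, and so $(s|t|)^2\le(\frac32+o(1))|t|$. As long as $|u-\mathcal L|\le1$, it follows that $u^2\le\frac74|t|+C$ and $|u''|\le Ce^{-|t|/8}$. A continuity argument now gives, for a large fixed $\tau$,
\[
|u-\mathcal L|+|u'+s|\le Ce^{-|t|/8}\quad\text{on }[t_1,-\tau].
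\]
So $u$ is positive there, and $u\to U$ in $C^1_{\rm loc}((-\infty,-\tau])$. Continuous dependence and \eqref{sign} extend both statements to $(-\infty,0]$. Finally, the estimates above give $\mathcal B(u)=4\pi s^2|t_0|+\mathcal B(U)+o(1)$, and $s^2|t_0|\to2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Choose $\ga_i^-<\ga_i^+$ tending to infinity, with $\Xi((\ga_i^-)^2/2)=1$ and $\Xi((\ga_i^+)^2/2)=3$. Consider the continuous function $(\ga,\la)\mapsto u'_{\ga,\la}(0)$ on the rectangle where $\ga\in[\ga_i^-,\ga_i^+]$ and $c_\la\in[\ep,2\ep]$. By Lemma \ref{ode} it is well defined for large $i$.

Since $\ep/\sqrt2<c_\la<3\ep/\sqrt2$, Lemma \ref{ode} and \eqref{sign} show that this function is positive on the side $\ga=\ga_i^-$ and negative on the side $\ga=\ga_i^+$. Its zero set therefore contains a continuum joining the sides $c_\la=\ep$ and $c_\la=2\ep$.

Along any sequence of zeros with $i\to\infty$, \eqref{sign} forces the limit $U$ to be the constant $c_{\la_0}$. So, uniformly on the continuum,
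\[
\mathcal B(u_{\ga,\la})=8\pi+c_\la^2\,v_g(S^2)+o(1).
\]
Hence every $\beta$ strictly between $8\pi+\ep^2v_g(S^2)$ and $8\pi+4\ep^2v_g(S^2)$ is, for all large $i$, the energy of a positive solution with maximum at least $\ga_i^-$.
\end{proof}

\end{document}
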